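\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dTC}{dTC}
\DeclareMathOperator{\dcat}{dcat}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[Distributional TC and Sperner's lemma]{Distributional topological complexity of $\Z_p$ and Sperner's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Dranishnikov's equality $\dcat(\Z_p)=\dTC(\Z_p)=p-1$ for prime $p$. The lower bound comes from one count. If it failed, the fully labeled simplices of a certain Sperner labeling would fall into groups of $p$ simplices of equal sign, whereas their signs add up to $1$.
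\end{abstract}

\maketitle

\section{Introduction}

The Lusternik--Schnirelmann category $\cat$ and Farber's topological complexity $\TC$~\cite{Fa} become invariants of a discrete group when they are evaluated on its classifying space. For a nontrivial finite group both are infinite~\cite{EG}. Their probabilistic versions, due to Dranishnikov and Jauhari~\cite{DJ} and to Knudsen and Weinberger~\cite{KW1}, are finite on all finite groups.

We recall the definitions. For a metric space $Z$, let $\B_n(Z)$ be the space of probability measures $\sum\lambda_zz$ supported on at most $n$ points of $Z$. It carries the L\'evy--Prokhorov metric in~\cite{DJ} and the quotient topology from $Z^n\times\Delta^{n-1}$ in~\cite{KW1}. Our proof covers both choices. Let $P(X)$ be the space of paths in $X$. The {\em distributional topological complexity} $\dTC(X)$ is the least $n$ for which some continuous map
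$$s:X\times X\to\B_{n+1}(P(X))$$
has each $s(x,y)$ supported on paths from $x$ to $y$. The {\em distributional category} $\dcat(X)$ is defined in the same way with $y$ held at a base point $x_0$. Restricting $s$ gives $\dcat(X)\le\dTC(X)$. Both numbers are homotopy invariant~\cite{DJ,KW1}, and for a group $\Gamma$ they are defined by means of any model of $B\Gamma$.

The purpose of this paper is a short proof of the main result of~\cite{Dr1}.

\medskip
{\bf Theorem A.} (Theorem~\ref{main}) {\em If $p$ is prime, then}
$$\dcat(\Z_p)=\dTC(\Z_p)=p-1.$$

The upper bound is due to Knudsen and Weinberger~\cite{KW1}, and the difficulty lies in the lower bound. Dranishnikov's proof of it uses the Dold--Thom theorem, the Berstein--Schwarz class, an extension of Singhof's theorem, and a connectivity theorem for $\B_n(X)$ that rests on Milgram's computation of the homology of symmetric products. Later Knudsen and Weinberger~\cite{KW2} reduced the problem to one about equivariant maps from $E\Gamma$ to skeleta of a simplex. They solved it for all $p$-groups by the generalized Sullivan conjecture. Dranishnikov~\cite{Dr2} then treated finite-dimensional lens spaces by Borsuk--Ulam type theorems. The shortest route to Theorem~A that we can extract from these papers is the reduction of~\cite{KW2}, which is based on the theory of fibrations of measures, followed by the Borsuk--Ulam theorem for free $\Z_p$-actions~\cite{Do}.

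The proof given here needs neither of these two inputs. Its tools are the lifting of paths to a covering space and the signed form of Sperner's lemma, whose proof takes a few lines and is included. No homology or homotopy group is computed, and no degree theory, fixed point theorem, or obstruction theory is used.

Several ideas are borrowed. Averaging over a fiber comes from~\cite{KW1}. The passage to an equivariant map comes from~\cite{KW2} (see also~\cite{Dr1,JO}); we need only one direction of it, which we obtain by a formula. Theorem~\ref{collar} is a case of the classical principle that an equivariant self-map of a sphere with a free $\Z_p$-action has degree $1$ modulo $p$ (see~\cite{BSS,Do}, and~\cite{HSSZ,Pr} for combinatorial treatments of Dold's theorem). Our contribution is the observation that the case needed for Theorem~A can be read off from a single Sperner labeling of the simplex of measures on $\Z_p$.

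\section{Preliminaries}

Throughout, $p$ is a prime and $T$ is the shift $(Tz)(a)=z(a-1)$ of functions on $\Z_p$. Since $p$ is prime, {\em the $T$-orbit of a nonconstant function has exactly $p$ elements}.

\subsection{Measures}
We use two properties of the topology of $\B_n(Z)$.

(M1) The map $Z^n\to\B_n(Z)$, $(z_1,\dots,z_n)\mapsto\sum\frac1nz_i$, is continuous.

(M2) If $\chi:Z\to[0,1]$ is continuous, then so is $\sum\lambda_zz\mapsto\sum\lambda_z\chi(z)$.

For the quotient topology both hold by definition. For the L\'evy--Prokhorov metric, the map in (M1) is $1$-Lipschitz for the maximum metric on $Z^n$. Property (M2) is then the standard fact that convergence in this metric implies weak convergence~\cite[Section~6]{Bi}.

\subsection{The classifying space}
Let $\ell_2$ be the real Hilbert space with orthonormal basis $e_1,e_2,\dots$. Let $E\subset(\ell_2)^p$ be the open set of nonconstant functions $z:\Z_p\to\ell_2$. The shift acts on $E$ freely and isometrically, so the orbit map
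$$u:E\to B=E/\Z_p$$
is a $p$-fold covering of a metric space. The usual contraction of the infinite sphere gives the following.

\begin{prop}\label{paths}
There is a continuous map $\gamma:E\times E\to P(E)$ such that $\gamma(z,w)$ runs from $z$ to $w$ and $\gamma(Tz,Tw)=T\gamma(z,w)$.
\end{prop}
\begin{proof}
Define linear isometric embeddings $\alpha,\beta:\ell_2\to\ell_2$ by $\alpha e_k=e_{2k}$ and $\beta e_k=e_{2k+1}$. Let $\gamma(z,w)$ be the broken line with vertices $z,\alpha z,\beta w,w$, each segment being traversed in time $1/3$.

We need only check that it lies in $E$. The operators $(1-t)\mathrm{id}+t\alpha$ and $(1-t)\mathrm{id}+t\beta$ are injective, since for $t<1$ they multiply the first nonzero coordinate of a vector by $1-t$. Hence the two outer segments consist of nonconstant functions. So does the middle one, because $\alpha z$ and $\beta w$ use disjoint sets of coordinates.
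\end{proof}

Fixing $w$, we see that $E$ is contractible. Thus $B$ is a model of $B\Z_p$. (Like every separable metrizable Hilbert manifold, it has the homotopy type of a CW complex~\cite{Mi,Pa}.)

\subsection{Sperner's lemma}
Let $K$ be an iterated barycentric subdivision of a simplex $\Delta$. A {\em Sperner labeling} assigns to each vertex $v$ of $K$ a vertex $c(v)$ of the smallest face of $\Delta$ containing $v$. It extends to a simplicial map $c:K\to\Delta$. A simplex $\sigma$ of $K$ is {\em full} if $c(\sigma)=\Delta$. Its {\em sign} is $+1$ if $c|_\sigma$ preserves orientation and $-1$ otherwise.

\begin{lemma}[\cite{Sp,BC}]\label{sperner}
The signs of the full simplices add up to $1$.
\end{lemma}
\begin{proof}
We recall the standard argument. For an oriented face $F$ of $\Delta$, let $F'$ be the formal sum of the simplices of dimension $\dim F$ into which $F$ is divided, oriented like $F$. Extend this notation linearly. Inner faces cancel in pairs, so $\partial(F')=(\partial F)'$. The map $c$ acts on formal sums, sending collapsed simplices to $0$, and commutes with $\partial$.

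Since $c$ maps $F$ into itself, $c(F')=kF$ for an integer $k$. If $F$ is a vertex, then $k=1$. Otherwise, induction on dimension gives $k\,\partial F=c((\partial F)')=\partial F$, and again $k=1$. For $F=\Delta$ the number $k$ is the sum of the signs.
\end{proof}

\section{Maps of the simplex to its boundary}

From now on $\Delta$ is the simplex of functions $x:\Z_p\to[0,1]$ with $\sum_ax(a)=1$. Its vertices are the Dirac measures $\delta_a$, and $T\delta_a=\delta_{a+1}$. The set
$$C=\Big\{x\in\Delta\ \Big|\ \min_ax(a)\le\frac1{2p}\Big\}$$
is a closed $T$-invariant collar of $\partial\Delta$. It consists of nonconstant functions, so $\Z_p$ acts freely on it.

\begin{thm}\label{collar}
No continuous map $\psi:\Delta\to\partial\Delta$ commutes with $T$ on $C$.
\end{thm}
\begin{proof}
Suppose that $\psi$ does. Take an iterated barycentric subdivision $K$ so fine that every coordinate of $x$ and of $\psi(x)$ varies by less than $1/(2p)$ on each simplex. The shift $T$ permutes the simplices of $K$.

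Label a vertex $v$ of $K$ by $c(v)=\delta_a$, where $a$ is the position of a largest coordinate
$$\text{of } v\ \text{ if } v\in\partial\Delta,\qquad\qquad\text{of }\psi(v)\ \text{ if } v\notin\partial\Delta.$$
In $C$ we make the choice at one vertex of each orbit and extend it by $c(Tv)=Tc(v)$. This is possible, and obeys the rule, because on $C$ the action is free and commutes with $\psi$. A largest coordinate is positive, so $c$ is a Sperner labeling.

{\em Every full simplex lies in $C$.} Indeed, a simplex with a vertex in $\partial\Delta$ lies in $C$ by the choice of $K$. Suppose that $\sigma$ has no vertex in $\partial\Delta$, and let $v$ be one of its vertices. Since $\psi(v)\in\partial\Delta$, we have $\psi(v)(a)=0$ for some $a$. Then the $a$-th coordinate of $\psi$ is less than $1/p$ on all of $\sigma$, so it is never a largest one there. Thus $\sigma$ misses the label $\delta_a$ and is not full.

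It follows that $c|_{T\sigma}=T\circ c|_\sigma\circ T^{-1}$ for each full simplex $\sigma$. Hence $T\sigma$ is full and has the same sign as $\sigma$. Also $T\sigma\ne\sigma$, for otherwise the barycenter of $\sigma$ would be a fixed point in $C$. So the full simplices split into orbits, each made of $p$ simplices of equal sign. The sum of their signs is therefore divisible by $p$, contrary to Lemma~\ref{sperner}.
\end{proof}

\section{$\dTC$ of cyclic groups of prime order}

\subsection{The upper bound}

\begin{prop}[Knudsen--Weinberger~\cite{KW1}]\label{upper}
$\dTC(B)\le p-1$.
\end{prop}
\begin{proof}
With $\gamma$ from Proposition~\ref{paths}, put
$$s(u(z),u(w))=\sum_{a\in\Z_p}\frac1p\,\big(u\circ\gamma(z,T^aw)\big)\in\B_p(P(B)).$$
Replacing $z$ by $Tz$, or $w$ by $Tw$, permutes the summands, so $s$ is well defined. It is continuous by (M1), since $u\times u$ is an open surjection. All $p$ paths run from $u(z)$ to $u(w)$.
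\end{proof}

\subsection{The lower bound}

\begin{prop}\label{weights}
If $\dcat(B)<p-1$, then there is a continuous map $f:E\to\partial\Delta$ that commutes with $T$.
\end{prop}
\begin{proof}
Let $s:B\to\B_{n+1}(P(B))$, with $n+1<p$, be as in the definition of $\dcat$. Fix $z_0\in E$ over the base point $x_0$. Every path $\phi$ ending at $x_0$ has a unique lift $\tilde\phi$ ending at $z_0$, and $\tilde\phi$ depends continuously on $\phi$. For $z\in E$ write $s(u(z))=\sum\lambda_\phi\phi$ and put
$$m(z)=\sum_{\tilde\phi(0)=z}\lambda_\phi,\qquad\qquad f(z)(a)=m(T^{-a}z).$$
Then $fT=Tf$. The measure $s(u(z))$ is supported on fewer than $p$ paths, and their lifts start in the $p$-point orbit of $z$. Hence the coordinates of $f(z)$ add up to $1$ and one of them is $0$. That is, $f(z)\in\partial\Delta$.

It remains to see that $m$ is continuous. Given a point of $E$, take a neighborhood $U$ of it on which $u$ is injective. Take a continuous $\chi:E\to[0,1]$ that vanishes outside $U$ and equals $1$ on a smaller neighborhood $V$. For $z\in V$ we have $m(z)=\sum\lambda_\phi\,\chi(\tilde\phi(0))$. The function $\phi\mapsto\chi(\tilde\phi(0))$ is continuous on a closed subset of $P(B)$, so it extends to $P(B)$ by Tietze's theorem. Now (M2) shows that $m$ is continuous on $V$.
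\end{proof}

\begin{thm}\label{main}
For every prime $p$, $\dcat(\Z_p)=\dTC(\Z_p)=p-1$.
\end{thm}
\begin{proof}
Proposition~\ref{upper} gives $\dcat(B)\le\dTC(B)\le p-1$. Suppose that $\dcat(B)<p-1$, and take $f$ from Proposition~\ref{weights}. Define $g:\Delta\to E$ by
$$g(x)(a)=x(a)\,e_1+\dist(x,C)\,\delta_0(a)\,e_2.$$
The function $g(x)$ does belong to $E$: its $e_1$-coordinate is nonconstant if $x\in C$, and its $e_2$-coordinate is nonconstant if $x\notin C$. On $C$ the second term vanishes, so $g$ commutes with $T$ there. The map $\psi=f\circ g:\Delta\to\partial\Delta$ contradicts Theorem~\ref{collar}.
\end{proof}

\section{Further remarks}

\begin{remark}
The same argument gives $\dcat(X)\ge p-1$ for every metric space $X$ with a $(p-2)$-connected regular $p$-fold covering $\tilde X\to X$. Proposition~\ref{weights} applies to this covering without change. To replace $g$, construct an equivariant map $\partial\Delta\to\tilde X$, one orbit of simplices of the barycentric subdivision at a time. Extend it to $C$ by radial projection, and then over the remaining $(p-1)$-ball. This recovers the lower bound of~\cite{Dr1,Dr2} for the skeleta $L^m_p$, $m\ge p-1$, of the infinite lens space.
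\end{remark}

\begin{remark}
An ingredient of the strength of Sperner's lemma is to be expected in any proof of Theorem~A. If $\partial\Delta$ were contractible, then $\partial\Delta/\Z_p$ would be a classifying complex of dimension $p-2$. The inequalities $\dcat\le\cat\le\dim$ would then give $\dcat(\Z_p)\le p-2$. So Theorem~A implies that the sphere $S^{p-2}$ is not contractible for any prime $p$, and hence it implies Brouwer's fixed point theorem.
\end{remark}

\end{document}
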